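# A complete characterization of the Marchenko–Pastur law for i.i.d. samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which random vectors obey the Marchenko–Pastur law, assuming no moments, no isotropy and no dependence structure. For an isotropic $x\in\mathbb R^p$ with independent copy $x'$, the law holds if and only if $|x|^2/p\to1$ in probability and $p\,\mathbb P(|\langle x,x'\rangle|>\varepsilon p)\to0$ for every $\varepsilon>0$. Without isotropy, the law itself forces approximate isotropy outside a deterministic subspace of dimension $o(p)$. We also give necessary and sufficient conditions for the radial laws, with arbitrary tails, and for the law with a general bounded covariance. All of these follow from one non-asymptotic, two-sided estimate for the expected log-determinant.

## 1. Introduction

We consider a sequence of random vectors $x\in\mathbb R^p$ and sample sizes $n$, with $p,n\to\infty$ and $\rho_n=p/n\to\rho\in(0,\infty)$. Let $x',x_1,x_2,\dots$ be independent copies of $x$, and put
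$$\widehat\Sigma=\frac1n\sum_{i=1}^n x_ix_i^\top,\qquad r(x)=\frac{|x|^2}{p},\qquad u(x)=\frac{x}{|x|}\quad(u(0)=0).$$
We write $r,u$ for $r(x),u(x)$. We say that $x$ *has limit* $\mu$ if the empirical spectral distribution $\mu_{\widehat\Sigma}$ converges weakly to $\mu$ in probability. For sequences indexed by $n$ or by $p$, this is equivalent to almost sure convergence (Section 3).

The Marchenko–Pastur law [MP] is denoted $\mu_\rho$. The vector $x$ is *isotropic* if $\mathbb Exx^\top=I$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. In matrix expressions, scalars stand for multiples of $I$. Throughout, $\xi$ is a vector of i.i.d. random signs.

### Previous results

The standard sufficient condition for the limit $\mu_\rho$ is concentration of quadratic forms [BZ, PP, Y1]:
$$(x^\top Ax-\operatorname{tr}A)/p\to0\ \text{ in probability, for all deterministic $A$ with }\|A\|\le1.\tag{A}$$
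It is not necessary, by Adamczak's block example (see the introduction of [Y1]). The strongest converses known to me are the following.

* Yaskov [Y1, Theorem 3.3] proved that, for isotropic $x$, (A) holds if and only if *every* projection of $x$ of proportional rank obeys the Marchenko–Pastur law. From the law for $x$ alone he deduced $r\to1$.
* The journal version [Y2] characterizes the law for isotropic $x$ by concentration of certain quadratic forms. These involve the resolvent of $\widehat\Sigma$ itself.
* Xie [X] assumes $r\Rightarrow\eta$, with $\eta$ arbitrary, and drops isotropy. He proves that a radial version of (A) holds if and only if *all* projections of one proportional rank have the corresponding radial limit.

Sufficient conditions that do not require (A) are given in [B, Y3]. In particular, Boedihardjo [B] uses bounded fourth moments of the one-dimensional marginals.

Thus [Y1] and [X] characterize concentration of quadratic forms through a whole family of spectra. We characterize the single spectrum of $\widehat\Sigma$, by conditions involving only two copies of $x$.

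### New results

**Definition.** The vector $x$ is *incoherent* if for every $\varepsilon>0$ there are Borel sets $B\subset\mathbb R^p$ such that, for all large $p$,
$$\mathbb P(x\notin B)\le\varepsilon,\qquad \mathbb P\big(x,x'\in B,\ |\langle x,x'\rangle|>\varepsilon p\big)\le\varepsilon/p .$$

**Theorem 1 (isotropic vectors).** *For isotropic $x$ the following are equivalent.*

1. *$x$ has limit $\mu_\rho$.*
2. *$r\to1$ in probability, and $x$ is incoherent.*
3. *$r\to1$ in probability, and $p\,\mathbb P(|\langle x,x'\rangle|>\varepsilon p)\to0$ for every $\varepsilon>0$.*

*If $r$ is uniformly bounded, incoherence is equivalent to $\mathbb E\langle x,x'\rangle^4=o(p^3)$.*

**Theorem 2 (arbitrary vectors).** *An arbitrary $x$ has limit $\mu_\rho$ if and only if there are deterministic orthogonal projections $P$ of rank $p-o(p)$ such that $y=Px$ satisfies:*

1. *$r(y)\to1$ in probability;*
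2. *$\|\mathbb E\,u(y)u(y)^\top-I/p\|_1\to0$;*
3. *$y$ is incoherent.*

The projection is needed, as $x=\xi+pe_1$ shows. None of the three conditions can be dropped. To see this, consider respectively $\xi$ times an independent random scalar, $\Sigma^{1/2}\xi$ with $\operatorname{tr}\Sigma=p$, and $\sqrt p\,e_J$ with $J$ uniform.

For a probability measure $\eta$ on $[0,\infty)$, let $\mu^{\rm rad}_{\rho,\eta}$ be the limit of $\sqrt Z\,\xi$, where $Z\sim\eta$ is independent of $\xi$. This limit exists, and $m(t)=\int(t+\lambda)^{-1}d\mu^{\rm rad}_{\rho,\eta}$ satisfies
$$\frac1{m(t)}=t+\int\frac{r}{1+\rho\, m(t)\,r}\,d\eta(r),\qquad t>0;\tag{1}$$
see [MP, SB], and [X, Sections 2 and 4] for this form. In particular $\mu^{\rm rad}_{\rho,\delta_1}=\mu_\rho$. Let $\mathcal C$ be the space of continuous real functions on the compact interval $[0,\infty]$ that vanish at $0$.

**Theorem 3 (radial laws).** *Suppose $r\Rightarrow\eta$, with $\eta$ arbitrary. Then $x$ has limit $\mu^{\rm rad}_{\rho,\eta}$ if and only if $x$ is incoherent and*
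$$\Big\|\mathbb E\big[f(r)uu^\top\big]-\frac Ip\int f\,d\eta\Big\|_1\to0\quad\text{for all }f\in\mathcal C.\tag{D}$$

If $\Sigma\succeq0$ has bounded norm and $\mu_\Sigma\Rightarrow H$, then $\Sigma^{1/2}\xi$ has a limit $\mu_{\rho,H}$, the deformed Marchenko–Pastur law [S].

**Theorem 4 (general covariance).** *Suppose $\Sigma=\mathbb Exx^\top$ has bounded norm and $\mu_\Sigma\Rightarrow H$. Then $x$ has limit $\mu_{\rho,H}$ if and only if $x$ is incoherent and*
$$(x^\top\Sigma^kx-\operatorname{tr}\Sigma^{k+1})/p\to0\ \text{ in probability, for }k=0,1,2,\dots\tag{Q}$$

**Corollary 5.**

(a) *If an arbitrary $x$ obeys the Marchenko–Pastur law for one aspect ratio $\rho$, it obeys it for all.*

(b) *Let $x$ be isotropic with limit $\mu_\rho$. Let $C$ be deterministic $q\times p$ matrices with $CC^\top=I$ and $q/n\to\rho_1>0$. Then $Cx$ has limit $\mu_{\rho_1}$ if and only if $|Cx|^2/q\to1$ in probability.*

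(c) *If $x$ is isotropic, $r\to1$ in probability, and $\sup_{|e|=1}\mathbb E|\langle x,e\rangle|^{2+\delta}=o(p^{\delta/2})$ for some $\delta>0$, then $x$ has limit $\mu_\rho$.*

(d) *Let $x=((-1)^{c_i})_{i\le p}$, where $c$ is uniform in a binary linear code of dual distance at least $3$. Then $x$ has limit $\mu_\rho$ if and only if the dual code has $o(p^3)$ words of weight $4$.*

Part (b) sharpens Yaskov's equivalence to one projection at a time. Part (c) weakens the marginal moment condition of [B] in the isotropic i.i.d. case. Part (d) replaces the sufficient condition "dual distance at least $5$" of [XX] by an exact criterion.

**Credit for methods.** We use Poisson interpolation in the style of Guerra [G] and Franz–Leone [FL], and an adaptive interpolation path as in Barbier–Macris [BM]. Strict Jensen inequalities were used for converse theorems in [Y1]. Log-determinants, and a comparison of column deletion with spectral trimming, were used for converse theorems in [X]. The main new ingredients are Theorem 6 and Lemma 7 below.

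## 2. A two-sided log-determinant estimate

This section is non-asymptotic. Fix $t>0$ and a finite Borel measure $\nu$ on $\mathbb R^p$ with finite second moment. For $s\in[0,1]$, let $S_s=\sum vv^\top$, summed over a Poisson process of intensity $s\nu$. Put
$$L=\mathbb E\log\det(t+S_1),\qquad \psi(z)=z-1-\log z\ge0 .$$
For $Q\succ0$, $A\succeq0$ and $a>0$, define
$$F(Q)=\int\log(1+v^\top Qv)\,d\nu+t\operatorname{tr}Q-\log\det Q-p,$$
$$M_Q=\int\frac{vv^\top}{1+v^\top Qv}\,d\nu,\qquad W_Q=Q^{1/2}(t+M_Q)Q^{1/2},$$
$$\kappa_a(A)=\iint_{|v|^2\le a,\ |w|^2\le a}(v^\top Aw)^4\,d\nu(v)\,d\nu(w),\qquad \theta=\frac t{t+a}.$$

**Theorem 6.** (a) *If $0\prec Q\preceq1/t$, then for every $a>0$,*
$$F(Q)-L\ \ge\ \operatorname{tr}\psi(W_Q)+\frac{\theta^8}4\,\kappa_a\big((t+M_Q)^{-1}\big).$$

(b) *Suppose $\nu$ is carried by $\{|v|^2\le a\}$ and $\int vv^\top d\nu\preceq b$. If $(t+b)^{-1}\preceq Q\preceq1/t$, then*
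$$F(Q)-L\ \le\ \log(1+b/t)\,\|W_Q-I\|_1+\frac{\kappa_a(I)}{4t^4}.$$

### The variance of a resolvent form

We use two standard facts about a Poisson process $\Pi$ of intensity $\lambda$ [LP, Chapters 4 and 18]. The first is the Mecke formula: for $G\ge0$,
$$\mathbb E\sum_{v\in\Pi}G(v,\Pi-\delta_v)=\int\mathbb EG(v,\Pi)\,d\lambda(v).$$
The second concerns a bounded $G=G(\Pi)$, with $D_wG=G(\Pi+\delta_w)-G(\Pi)$:
$$\int(\mathbb ED_wG)^2\,d\lambda(w)\le\operatorname{Var}G\le\int\mathbb E(D_wG)^2\,d\lambda(w).\tag{2}$$
The lower bound is the first term of the Fock space expansion of the variance. The upper bound is the Poincaré inequality.

**Lemma 7.** (a) *If $0\preceq A\preceq A'$, then $\kappa_a(A)\le\kappa_a(A')$.*

(b) *Let $\nu$ be carried by $\{|v|^2\le a\}$, let $T\succeq t$ be deterministic, and put $R=(T+S_s)^{-1}$. Then*
$$s\,\theta^2\kappa_a(\mathbb ER)\le\int\operatorname{Var}(v^\top Rv)\,d\nu(v)\le s\,t^{-4}\kappa_a(I).$$

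*Proof.* (a) Let $\mathcal T=\int_{|v|^2\le a}(v\otimes v)(v\otimes v)^\top d\nu\succeq0$. Then
$$\kappa_a(A)=\operatorname{tr}\Big[\big(\mathcal T^{1/2}(A\otimes A)\mathcal T^{1/2}\big)^2\Big].$$
Now $0\preceq A\otimes A\preceq A'\otimes A'$, and $0\preceq X\preceq Y$ implies $\operatorname{tr}X^2\le\operatorname{tr}Y^2$.

(b) By the Sherman–Morrison formula,
$$-D_w(v^\top Rv)=\frac{(v^\top Rw)^2}{1+w^\top Rw}.$$
This lies between $\theta(v^\top Rw)^2$ and $(v^\top Rw)^2$. Its expectation is therefore at least $\theta(v^\top(\mathbb ER)w)^2$, and (2) gives the lower bound. The upper bound in (2) gives $s\,\mathbb E\kappa_a(R)$. Since $R\preceq1/t$, part (a) gives $\kappa_a(R)\le t^{-4}\kappa_a(I)$. ∎

### Interpolation

For $T\succ0$, put
$$\Lambda(s,T)=\mathbb E\log\det(T+S_s)=e^{-s\nu(\mathbb R^p)}\sum_{k\ge0}\frac{s^k}{k!}\int\log\det\Big(T+\sum_{i\le k}v_iv_i^\top\Big)d\nu^{\otimes k}.$$
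We have $0\le\log\det(T+S)-\log\det T\le\|T^{-1}\|\operatorname{tr}S$ for $S\succeq 0$, so the series can be differentiated termwise. Thus $\Lambda$ is $C^1$ and, with $R=(T+S_s)^{-1}$,
$$\partial_s\Lambda=\int\mathbb E\log(1+v^\top Rv)\,d\nu,\qquad\nabla_T\Lambda=\mathbb ER.\tag{3}$$

**Proof of Theorem 6(a).** Put $c(v)=(1+v^\top Qv)^{-1}$, so that $M_Q=\int c\,vv^\top d\nu$. For $T\succ0$ let $R_s=(T+(1-s)M_Q+S_s)^{-1}$. Differentiate $\Lambda(s,T+(1-s)M_Q)$ using (3) and the identity
$$\log(1+h)-ch=\psi(c)-\psi(c(1+h)).$$
Integrating over $s\in[0,1]$ gives
$$\Lambda(1,T)=\log\det(T+M_Q)+\int\psi(c)\,d\nu-\int_0^1\!\!\int\mathbb E\,\psi\big(c(v)(1+v^\top R_sv)\big)\,d\nu\,ds.\tag{4}$$

Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction to $\{|v|^2\le a\}$. Correspondingly, $M_Q=M'+M''$ and $S_s=S_s'+S_s''$, with $S'_s$ and $S''_s$ independent.

First apply (4) to $\nu''$ with $T=t+S_1'$, conditionally on $S_1'$, and discard the last term. Then apply (4) to $\nu'$ with $T=t+M''$. This gives
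$$L\le\log\det(t+M_Q)+\int\psi(c)\,d\nu-J,\tag{5}$$
where
$$J=\int_0^1\!\!\int\mathbb E\,\psi\big(c(v)(1+v^\top R'_sv)\big)\,d\nu'ds,\qquad R_s'=\big(t+M''+(1-s)M'+S_s'\big)^{-1}.$$

For $h\in[0,a/t]$, the nonnegative function $h\mapsto\psi(c(1+h))$ has second derivative $(1+h)^{-2}\ge\theta^2$. So the integrand of $J$ is at least $\frac{\theta^2}2\operatorname{Var}(v^\top R_s'v)$.

Since $c\ge\theta$ on the support of $\nu'$, we have $\mathbb E[(R_s')^{-1}]\preceq\theta^{-1}(t+M_Q)$. Operator convexity of the inverse gives $\mathbb ER_s'\succeq\theta(t+M_Q)^{-1}$. Both parts of Lemma 7 now yield
$$J\ge\int_0^1\frac{\theta^2}2\cdot s\theta^2\cdot\theta^4\kappa_a\big((t+M_Q)^{-1}\big)\,ds=\frac{\theta^8}4\kappa_a\big((t+M_Q)^{-1}\big).$$

Finally, $\log(1+v^\top Qv)=\psi(c)+c\,v^\top Qv$. Hence
$$F(Q)=\log\det(t+M_Q)+\int\psi(c)\,d\nu+\operatorname{tr}\psi(W_Q).$$
Subtracting (5) proves (a). ∎

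**Proof of Theorem 6(b).** Put $\bar R(s,T)=\mathbb E(T+S_s)^{-1}$. Solve the equation
$$\dot T_s=-M_{\bar R(s,T_s)},\qquad T_1=tI$$
backwards from $s=1$. The right side is continuous, and locally Lipschitz in $T\succ0$. Also $0\preceq M_{\bar R}\preceq b$. So the solution exists on $[0,1]$ and satisfies $t\preceq T_s\preceq t+b$. Set $Q_*=T_0^{-1}$.

Write $h=v^\top(T_s+S_s)^{-1}v$ and $\bar h=\mathbb Eh$. By (3),
$$\frac d{ds}\Lambda(s,T_s)=\int\Big[\mathbb E\log(1+h)-\frac{\bar h}{1+\bar h}\Big]d\nu .$$
Taylor's formula gives $\mathbb E\log(1+h)\ge\log(1+\bar h)-\frac12\operatorname{Var}h$. Concavity of the logarithm gives
$$\log(1+\bar h)-\frac{\bar h}{1+\bar h}\ge\log(1+v^\top Q_*v)-\frac{v^\top Q_*v}{1+\bar h}.$$
With Lemma 7(b), we obtain
$$\frac d{ds}\Lambda(s,T_s)\ge\int\log(1+v^\top Q_*v)\,d\nu+\operatorname{tr}(Q_*\dot T_s)-\frac{s\,\kappa_a(I)}{2t^4}.$$
We have $\Lambda(0,T_0)=-\log\det Q_*$ and $\operatorname{tr}Q_*(T_1-T_0)=t\operatorname{tr}Q_*-p$. Integration therefore gives
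$$L\ge F(Q_*)-\frac{\kappa_a(I)}{4t^4}.\tag{6}$$

It remains to compare $F(Q_*)$ with $F(Q)$. Put $X=\log(Q^{-1/2}Q_*Q^{-1/2})$. Both $Q$ and $Q_*$ lie between $(t+b)^{-1}$ and $1/t$, so $\|X\|\le\log(1+b/t)$.

The function $\tau\mapsto F(Q^{1/2}e^{\tau X}Q^{1/2})$ is convex. Indeed, after diagonalizing $X$, its terms are an integral of log-sum-exp functions, a positive combination of exponentials, and an affine function. Its derivative at $0$ is $\operatorname{tr}X(W_Q-I)$. Hence
$$F(Q_*)\ge F(Q)-\log(1+b/t)\|W_Q-I\|_1 .$$
Together with (6), this proves (b). ∎

## 3. Asymptotic preliminaries

**Rank perturbations.** For symmetric matrices $A,A'$, the distribution functions of $\mu_A$ and $\mu_{A'}$ differ by at most $\operatorname{rank}(A-A')/p$ [BS, Theorem A.43]. This has three standard consequences.

* By the bounded differences inequality, each value of the distribution function of $\mu_{\widehat\Sigma}$ deviates from its mean by more than $\varepsilon$ with probability at most $2e^{-c\varepsilon^2p}$. So $x$ has limit $\mu$ if and only if $\mathbb E\mu_{\widehat\Sigma}\Rightarrow\mu$. The almost sure statement follows from Borel–Cantelli.
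* Limits are unchanged if $x$ is replaced by $Px\,\mathbf 1_G$, where $P$ is a deterministic orthogonal projection of rank $p-o(p)$ and $\mathbb P(G)\to1$.
* Limits are unchanged if the number of samples is replaced by a Poisson variable $N$ of mean $n$, since $\mathbb E|N-n|\le\sqrt n$.

To *apply Theorem 6 to $x$* means to take for $\nu$ the law of $x/\sqrt n$, multiplied by $n$. Then $S_1$ is the Poissonized sample covariance matrix. We write $L(t)$ for $L$ when $t$ varies. With $z=x\mathbf 1_{\{|x|^2\le an\}}$,
$$M_Q=\mathbb E\frac{xx^\top}{1+x^\top Qx/n},\qquad\kappa_a(A)=n^{-2}\,\mathbb E(z^\top Az')^4 .$$

**Logarithmic potentials.** If $\mathbb Er$ is bounded, then
$$x\text{ has limit }\mu\iff \frac{L(t)}p\to\int\log(t+\lambda)\,d\mu(\lambda)\ \text{ for all }t>0.\tag{7}$$
Indeed, the measures $\mathbb E\mu_{S_1}$ have first moment $\mathbb Er$. They are therefore tight, and $\log(t+\lambda)$ is uniformly integrable. The limiting integral determines $\mu$, because its $t$-derivative is the Stieltjes transform at $-t$.

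**The function $\psi$.** The inequality $\psi(z)\ge(z-1)^2/(2\max(1,z))$ gives $|z-1|\le2\psi(z)+\sqrt{2\psi(z)}$. So for a positive random variable $Z$,
$$\mathbb E|Z-1|\le2\,\mathbb E\psi(Z)+\sqrt{2\,\mathbb E\psi(Z)}.\tag{8}$$

**Incoherence.** Call $x$ *bounded* if $r\le K$ and $\|\mathbb Exx^\top\|\le K$ for a constant $K$.

**Lemma 8.** (a) *If $x$ is incoherent, so is $x\mathbf 1_G$ for any events $G$. Conversely, $x$ is incoherent if for every $\delta>0$ there are events $G$ with $\limsup\mathbb P(G^c)\le\delta$ such that $x\mathbf 1_G$ is incoherent.*

(b) *Let $P$ be deterministic orthogonal projections with $|x-Px|^2/p\to0$ in probability. Then $x$ is incoherent if and only if $Px$ is.*

(c) *If $\mathbb E\langle x,x'\rangle^4=o(p^3)$, then $x$ is incoherent. The converse holds for bounded $x$.*

*Proof.* In the definition one may replace $\{x\in B\}$ by an arbitrary event $G$, and $\{x'\in B\}$ by its independent copy. To recover a Borel set, take $B=\{v:\mathbb P(G\mid x=v)\ge1/2\}$. This costs factors $2$ and $4$ in the two probabilities.

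Parts (a) and (b) now follow by intersecting events. For (b), use
$$\langle x,x'\rangle-\langle Px,Px'\rangle=\langle x-Px,\,x'-Px'\rangle.$$

The first claim of (c) is Markov's inequality. For the converse, put $g=\langle x,x'\rangle/p$. Then $|g|\le K$ and $\mathbb E[g^2\mid x]\le K^2/p$. Split into three cases: $|g|\le\varepsilon$; $|g|>\varepsilon$ with $x,x'\in B$; and one of $x,x'$ outside $B$. This gives
$$p\,\mathbb Eg^4\le\varepsilon^2K^2+\varepsilon K^4+2\varepsilon K^4$$
for large $p$, and $\varepsilon$ is arbitrary. ∎

## 4. Proof of Theorem 3

Write $\mu=\mu^{\rm rad}_{\rho,\eta}$. By (1), the function
$$\tau\mapsto\frac1\rho\int\log\frac{1+\rho m(\tau)r}{1+r}\,d\eta+\tau m(\tau)-\log m(\tau)$$
has derivative $m(\tau)$. Fix $t>0$ and write $m=m(t)$. Integrating from $t$ to $K>t$ gives
$$\int\log\frac{t+\lambda}{1+\lambda/K}\,d\mu=\frac1\rho\int\log\frac{1+\rho mr}{1+\rho m(K)r}\,d\eta+tm-\log m-1-\psi(Km(K)).\tag{9}$$
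Note that $m(\tau)\le1/\tau$ and $Km(K)\to1$ as $K\to\infty$. If $\eta$ has bounded support, letting $K\to\infty$ gives
$$\int\log(t+\lambda)\,d\mu=\frac1\rho\int\log(1+\rho mr)\,d\eta+tm-\log m-1.\tag{10}$$

Below, $K$ is never an atom of $\eta$. Let $x_K=x\mathbf 1_{\{r\le K\}}$, and let $\eta_K$ be the limit law of $r(x_K)$.

### Sufficiency

The vector $x_K$ is incoherent. It satisfies (D) with $\eta_K$, as one sees by approximating $\mathbf 1_{[0,K]}$ by continuous cutoffs. By the rank inequality, truncation changes the expected spectral distribution function by at most $\rho^{-1}\eta((K,\infty))+o(1)$. The same holds for the reference vector $\sqrt Z\xi$. It therefore suffices to treat the case $r\le K$.

In that case, (D) with $f(r)=\min(r,K)$ shows that $\Sigma=\mathbb Exx^\top$ satisfies $\|\Sigma-\sigma I\|_1=o(p)$, where $\sigma=\int r\,d\eta\le K$. Let $P$ be the spectral projection of $\Sigma$ for $[0,K+1]$, and put $y=Px$. Then $P$ has rank $p-o(p)$, and $\mathbb E|x-y|^2=o(p)$. So $y$ is bounded and incoherent, and Lemma 8(c) gives $\mathbb E\langle y,y'\rangle^4=o(p^3)$.

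Apply Theorem 6 to $y$, with $Q=mI$, $b=K+1$, and a constant $a\ge K\sup\rho_n$. This $Q$ is admissible by (1), and $\kappa_a(I)=o(p)$.

Since $\mathbb E\|xx^\top-yy^\top\|_1=o(p)$, the matrix $M_Q$ is within $o(p)$ in trace norm of
$$\mathbb E\frac{xx^\top}{1+\rho mr}=p\,\mathbb E\Big[\frac r{1+\rho mr}\,uu^\top\Big].$$
By (D) and (1), the latter is within $o(p)$ of $(1/m-t)I$. Thus $\|W_Q-I\|_1=o(p)$.

The two parts of Theorem 6 give $L(t)=F(mI)+o(p)$. Moreover, $F(mI)/p$ tends to the right side of (10). By (7), $y$ has limit $\mu$, and hence so does $x$.

### Necessity

Suppose $x$ has limit $\mu$. Apply Theorem 6(a) to $x_K$ with $Q=mI$. Denote the resulting $F(Q)$, $L$ and $M_Q$ by $F_K$, $L_K$ and $M_K$.

**Step 1: the gap $F_K-L_K$ is small.** First,
$$\frac{F_K}p\to\frac1\rho\int_{[0,K]}\log(1+\rho mr)\,d\eta+tm-\log m-1 .$$
The function $\lambda\mapsto\log\frac{t+\lambda}{1+\lambda/K}$ is bounded and continuous on $[0,\infty)$. It is at most $\log(t+\lambda)$, and its total variation is $\log(K/t)$. By the rank inequality,
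$$\liminf\frac{L_K}p\ge\int\log\frac{t+\lambda}{1+\lambda/K}\,d\mu-\frac{\eta((K,\infty))}\rho\log\frac Kt .$$
Using (9) and $m(K)\le1/K$, we get
$$\limsup\frac{F_K-L_K}p\le\psi(Km(K))+\frac1\rho\int_{[0,K]}\log\Big(1+\frac{\rho r}K\Big)d\eta+\frac1\rho\int_{(K,\infty)}\log\frac{K+\rho r}{t(1+\rho mr)}\,d\eta .$$
As $K\to\infty$, the first term tends to $0$, and so does the second by dominated convergence. The last integrand is at most the constant $\log\frac{1+\rho}{t\rho m}$. Since $F_K\ge L_K$, it follows that
$$\lim_{K\to\infty}\ \limsup_{p\to\infty}\frac{F_K-L_K}p=0.\tag{11}$$

**Step 2: condition (D).** Put
$$M=\mathbb E\frac{xx^\top}{1+\rho_nmr}.$$
Then $M_K\preceq M$ and $\operatorname{tr}(M-M_K)\le n\,\mathbb P(r>K)/m$. Theorem 6(a) gives $\operatorname{tr}\psi(m(t+M_K))\le F_K-L_K$. Apply (8) to a uniformly chosen eigenvalue of $m(t+M_K)$, and use (11). This yields
$$\|m(t+M)-I\|_1=o(p).\tag{12}$$

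By (1), this is (D) for $f_\alpha(r)=r/(1+\alpha r)$ with $\alpha=\rho m(t)$. Here replacing $\rho_n$ by $\rho$ changes the function uniformly by $o(1)$. As $t$ varies, $\alpha$ ranges over an open interval.

The functions satisfying (D) form a closed linear subspace of $\mathcal C$ in the supremum norm. Differentiating repeatedly in $\alpha$, in that norm, shows that this subspace contains every power $f_\alpha^k$, $k\ge1$. The map $f_\alpha$ is a homeomorphism from $[0,\infty]$ onto $[0,1/\alpha]$. By the Weierstrass theorem, the subspace is all of $\mathcal C$.

**Step 3: incoherence.** Let $P$ be the spectral projection of $m(t+M)$ for $[0,2]$. By (12), $\operatorname{tr}((I-P)M)=o(p)$. Also
$$(t+M_K)^{-1}\succeq(t+M)^{-1}\succeq\tfrac m2P .$$

Fix $a>0$ and put $z=x\mathbf 1_{\{|x|^2\le an\}}$. For all large $K$, Theorem 6(a) and Lemma 7(a) give
$$\frac{\theta^8}4\Big(\frac m2\Big)^4n^{-2}\,\mathbb E\langle Pz,Pz'\rangle^4\le F_K-L_K .$$
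The left side does not depend on $K$, so it is $o(p)$ by (11). By Lemma 8(c), $Pz$ is incoherent.

Next, $\mathbb Ezz^\top\preceq(1+ma)M$, so $\mathbb E|z-Pz|^2=o(p)$. By Lemma 8(b), $z$ is incoherent. Since $a$ is arbitrary and $r$ is tight, Lemma 8(a) shows that $x$ is incoherent. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 5

To apply Theorem 3, we must recover the radius from the spectrum. This takes two lemmas.

**Lemma 9.** *If $x$ has limit $\mu_\rho$ and $\limsup\mathbb Er\le1$, then $\mathbb E|r-1|\to0$.*

*Proof.* Fix $t>0$, and let $m=m(t)$ correspond to $\eta=\delta_1$. Theorem 6(a) gives $F(mI)\ge L(t)$. By (7) and (10), this implies
$$\liminf\mathbb E\log(1+\rho mr)\ge\log(1+\rho m).$$
We replaced $\rho_n$ by $\rho$ here, which is allowed because $\mathbb Er$ is bounded.

Thus $Z=(1+\rho mr)/(1+\rho m)$ satisfies $\limsup\mathbb EZ\le1$ and $\liminf\mathbb E\log Z\ge0$. Hence $\mathbb E\psi(Z)\to0$, and (8) finishes the proof. ∎

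**Lemma 10.** *Let $x$ be arbitrary with limit $\mu_\rho$. There are deterministic orthogonal projections $P$ of rank $p-o(p)$, and events $G$ with $\mathbb P(G)\to1$, such that $\limsup\mathbb E[r(Px)\mathbf 1_G]\le1$.*

*Proof.* Let $S$ be a Poissonized sample covariance matrix, independent of $x$. Put $\beta=(1+\sqrt\rho)^2+1$, and let $\widehat P$ be the spectral projection of $S$ for $[0,\beta]$. Since $\beta$ lies to the right of the support of $\mu_\rho$, we have $\mathbb E\operatorname{tr}(I-\widehat P)=o(p)$.

For $t>0$, the resolvent $R=(t+S)^{-1}$ satisfies $R\succeq\widehat P/(t+\beta)$. The Mecke and Sherman–Morrison formulas, which require no moments, give
$$\frac tp\,\mathbb E\operatorname{tr}(SR)=\frac{tn}p\,\mathbb E\frac{x^\top Rx/n}{1+x^\top Rx/n}\ge\mathbb E\,\phi_t\big(r(\widehat Px)\big),\qquad\phi_t(\tau)=\frac{t\tau}{t+\beta+\rho_n\tau}.$$
For fixed $t$, the left side tends to $\int\frac{t\lambda}{t+\lambda}\,d\mu_\rho\le1$. We can therefore choose $t=t_n\to\infty$ slowly, and positive $\delta_n\to0$, so that
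$$\mathbb E\,\phi_t\big(r(\widehat Px)\big)\le1+\delta_n,\qquad\mathbb E\operatorname{tr}(I-\widehat P)\le\delta_n^2\,p .$$
By independence, some realization $P$ of $\widehat P$ satisfies
$$\mathbb E\,\phi_t(r(Px))+\frac{\operatorname{tr}(I-P)}{\delta_np}\le1+2\delta_n .$$
In particular, $P$ has rank $p-o(p)$.

Take $G=\{r(Px)\le\sqrt t\}$. The function $\phi_t$ is increasing and $\phi_t(\sqrt t)\to\infty$, so $\mathbb P(G)\to1$. Finally, $\phi_t(\tau)\ge(1-o(1))\tau$ uniformly on $[0,\sqrt t]$, which gives the bound on the mean. ∎

**Proof of Theorem 2.** If $r(y)\to1$ in probability, then $\mathbb E|f(r(y))-f(1)|\to0$ for each $f\in\mathcal C$. In that case (D) for $y$, with $\eta=\delta_1$, is equivalent to condition 2.

If conditions 1–3 hold, Theorem 3 shows that $y$ has limit $\mu_\rho$. Hence so does $x$.

Conversely, suppose $x$ has limit $\mu_\rho$. Take $P$ and $G$ from Lemma 10, and put $y=Px$. Both $y$ and $y\mathbf 1_G$ have limit $\mu_\rho$. Lemma 9, applied to $y\mathbf 1_G$, gives condition 1. Theorem 3, applied to $y$, gives conditions 2 and 3. ∎

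**Proof of Theorem 1.** Lemma 9 and Theorem 3 give $1\Rightarrow2$. The implication $3\Rightarrow2$ is immediate.

Assume 2. Since $r\ge0$ and $\mathbb Er=1$, we have $\mathbb E|r-1|\to0$. By isotropy,
$$\|\mathbb Euu^\top-I/p\|_1=\|\mathbb E[(1-r)uu^\top]\|_1\le\mathbb E|1-r|\to0 .$$
Theorem 2 with $P=I$ gives 1.

Next, $y=x\mathbf 1_{\{r\le2\}}$ is bounded and incoherent, so
$$\mathbb E\langle y,y'\rangle^4=o(p^3).\tag{13}$$
Markov's inequality and the identity $\mathbb E[\langle x,x'\rangle^2\mid x]=pr$ give
$$p\,\mathbb P(|\langle x,x'\rangle|>\varepsilon p)\le\frac{\mathbb E\langle y,y'\rangle^4}{\varepsilon^4p^3}+\frac2{\varepsilon^2}\,\mathbb E\big[r\mathbf 1_{\{r>2\}}\big]\to0 .$$
This is 3. The last sentence of the theorem is Lemma 8(c). ∎

**Proof of Corollary 5.**

(a) The conditions of Theorem 2 do not involve $n$.

(b) Since $C^\top C\preceq I$, Lemma 7(a) and (13) give $\mathbb E\langle Cy,Cy'\rangle^4=o(q^3)$. By Lemma 8, the isotropic vector $Cx$ is incoherent. Apply Theorem 1.

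(c) Take $B=\{v:|v|^2\le2p\}$ and apply Markov's inequality conditionally on $x'$. The probability in the definition of incoherence is at most
$$(2p)^{1+\delta/2}\,o(p^{\delta/2})\,(\varepsilon p)^{-2-\delta}=o(1/p).$$
Apply Theorem 1.

(d) Here $r=1$. The expectation $\mathbb E\prod_{i\in J}(-1)^{c_i}$ equals $1$ if the indicator of $J$ is a dual word, and equals $0$ otherwise. So $x$ is isotropic and
$$\mathbb E\langle x,x'\rangle^4=3p^2-2p+24A_4,$$
where $A_4$ counts the dual words of weight $4$. Apply Theorem 1. ∎

## 6. Proof of Theorem 4

Let $\|\Sigma\|\le b$ and fix $t>0$. Let $c=c(t)\in(0,1]$ be the unique solution of
$$c+\rho\int\frac{c\lambda}{t+c\lambda}\,dH(\lambda)=1 .$$
Put $Q=(t+c\Sigma)^{-1}$ and $h=x^\top Qx/n$. Then $(t+b)^{-1}\preceq Q\preceq1/t$ and $c(1+\mathbb Eh)\to1$. Consequently, for the vector $x$,
$$\frac{F(Q)}p=U(t)-\frac1\rho\,\mathbb E\psi\big(c(1+h)\big)+o(1),\tag{14}$$
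where
$$U(t)=-\frac{\log c}\rho+\int\Big[\frac t{t+c\lambda}+\log(t+c\lambda)-1\Big]dH(\lambda).$$

**Sufficiency.** By (Q), the nonnegative variables $x^\top\Sigma^kx/p$ converge in probability to the limits of their means. They therefore converge in $L^1$. Polynomial approximation on $[0,b]$ gives $c(1+h)\to1$ in $L^1$. The case $k=0$ gives $\mathbb E[r\mathbf 1_{\{r>b+1\}}]\to0$.

Apply Theorem 6 to the bounded incoherent vector $y=x\mathbf 1_{\{r\le b+1\}}$, with the same $Q$ and a large constant $a$. For this vector, $F(Q)/p\to U(t)$ and $\kappa_a(I)=o(p)$. Moreover,
$$\|W_Q-I\|_1\le\frac1t\|M_Q-c\Sigma\|_1\le\frac pt\,\mathbb E\Big[r\,\Big|\frac{\mathbf 1_{\{r\le b+1\}}}{1+h}-c\Big|\Big]=o(p).$$
Hence $L(t)/p\to U(t)$ for $y$.

This argument applies in particular to $\Sigma^{1/2}\xi$, for which no truncation occurs. That vector satisfies (Q) because $\operatorname{Var}(\xi^\top A\xi)\le2\operatorname{tr}A^2$ for symmetric $A$. It is incoherent because $\mathbb E(\xi^\top\Sigma\xi')^4\le3b^4p^2$. By (7),
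$$U(t)=\int\log(t+\lambda)\,d\mu_{\rho,H}(\lambda).$$
A second use of (7) shows that $y$, and hence $x$, has limit $\mu_{\rho,H}$.

**Necessity.** Apply Theorem 6(a) to $x$. By (7), $L(t)/p\to U(t)$. Since $F(Q)\ge L(t)$, equation (14) forces both
$$F(Q)-L(t)=o(p)\qquad\text{and}\qquad\mathbb E\psi\big(c(1+h)\big)\to0.\tag{15}$$

We have $M_Q\preceq\Sigma\preceq b$. The first relation in (15), Theorem 6(a) and Lemma 7(a) therefore give $\kappa_a(I)=o(p)$ for every $a$. Since $r$ is tight, $x$ is incoherent by Lemma 8.

The second relation in (15) and (8) give $\mathbb E|h-\mathbb Eh|\to0$. Consider the functions $f\in C[0,b]$ such that
$$\mathbb E\big|x^\top f(\Sigma)x-\operatorname{tr}(\Sigma f(\Sigma))\big|=o(p).$$
They form a closed linear subspace. It contains $1/(\alpha+\lambda)$ for each $\alpha=t/c(t)\ge t$, and hence for an unbounded set of $\alpha$. Expanding in powers of $1/\alpha$ and letting $\alpha\to\infty$ shows, by induction, that it contains $1,\lambda,\lambda^2,\dots$. This proves (Q). ∎
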